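# Optimal amplifier-assisted receivers for two-way continuous-variable quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical preamplifier can bring two-way continuous-variable quantum key distribution close to the performance of a perfect detector. We show that this is not the limit, and we determine the limit for Gaussian protocols. For thermal-loss channels and reverse reconciliation, we maximize the asymptotic key rate over all Gaussian stations at Bob, including squeezers, memories and joint measurements on any number of rounds. For a phase-insensitive encoder at Alice, the optimum is a closed form in one parameter. It holds at every distance for the standard encoders, and for all such encoders when the transmittance is at most 1/2. It is reached by one phase-insensitive amplifier, seeded with Bob's retained mode and followed by an imperfect heterodyne detector. For an arbitrary Gaussian encoder and transmittance at most 1/3, we prove that squeezed states with amplified homodyne detection are optimal. Against every attack, the seeded amplifier also raises the tolerable amplifier noise by two shot-noise units.

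## 1. Introduction

Continuous-variable quantum key distribution (CV-QKD) lets Alice and Bob establish a secret key by modulating and measuring the quadratures of light [1,2]. In a two-way protocol the light travels from Bob to Alice, who encodes her data and returns it. Such protocols tolerate more excess noise than their one-way counterparts [3,4], and their practical security is still being developed [5].

Real detectors are lossy and noisy. Fossier *et al* [6] compensated for this with optical preamplifiers, and Zhang *et al* [7] carried the method over to two-way protocols. They placed a phase-sensitive amplifier (PSA) before a homodyne detector, or a phase-insensitive amplifier (PIA) before a heterodyne detector. Their simulations of one attack show that the key rate can approach that of a perfect detector. The PIA helps while its inherent noise stays below a tolerable value, which is 2.678 for their detector.

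Other ways to improve the receiver are known. Trusted detection noise can raise the rate of one-way [8,9] and two-way [10] protocols. The returned and retained modes can be measured jointly [11]; Ghorai *et al* [12] combined them in a two-mode squeezer and optimized its parameters. Each of these works optimizes within a chosen circuit. The closest optimality result is that of Ortolano *et al* [13], who treat single-mode Gaussian measurements in one-way protocols with a collective decoder and leave multimode measurements open. Multimode Gaussian inputs have been optimized for a different quantity, the coherent information [14]. To our knowledge, the best key rate of a two-way protocol over all Gaussian receivers has not been determined.

Here we determine it, both for phase-insensitive encoders (Theorem 2) and, at transmittance up to 1/3, for all Gaussian encoders (Theorem 1). We also give a receiver that improves on the PIA receiver of [7] against every attack (Proposition 1). The main new step is the proof that no multimode or multi-pass Gaussian circuit does better.

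Section 2 defines the protocols and expresses their key rate through two matrices. Section 3 treats the PSA and the PIA in turn and compares the optimum with the perfect detector. Section 4 concludes, and the longer calculations are in the Appendix.

## 2. Security analysis of two-way CV-QKD protocols with general Gaussian stations

Hatted symbols denote vectors of quadratures. The vacuum variance is 1, all means are zero, and logarithms are to base 2. We write

$$h(x)=\tfrac{x+1}{2}\log\tfrac{x+1}{2}-\tfrac{x-1}{2}\log\tfrac{x-1}{2}.$$

A block of $n$ round trips, in the entanglement-based picture, runs as follows.

*Step 1.* Bob prepares a Gaussian state of finitely many modes and sends $n$ of them, $B_2$, to Alice.

*Step 2.* Alice receives $A_{in}$, couples it to her own Gaussian modes by Gaussian unitaries, and returns $n$ modes $A_{out}$. A Gaussian measurement gives her the data $a$ that she uses in reconciliation.

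*Step 3.* Bob receives $B_3$ and processes it together with the modes he kept. A Gaussian measurement gives his raw key $b$, a real vector of any dimension $d$.

*Step 4.* Each party may announce linear functions of their data, collectively called $z$. Reverse reconciliation and privacy amplification follow.

The transmissions may occur in any time order, and each station may use memories and linear feed-forward between them. Multi-pass schemes are therefore included. Unmeasured modes stay inside the stations, so device noise is trusted.

The scheme of [7] has $n=1$. There Bob keeps the mode $B_1$ of an EPR pair of variance $V_B$. Alice heterodynes one mode of an EPR pair of variance $V_A$ and couples the other mode to $A_{in}$ on a beam splitter of transmittance $T_A$.

Both paths have transmittance $0<T<1$ and excess noise $\varepsilon$. Put $m=1-T$ and $\omega=1+T\varepsilon/m$. For the upper bounds it suffices to let Eve use independent entangling cloners:

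$$
\begin{aligned}
\hat A_{in}&=\sqrt T\hat B_2+\sqrt m\,\hat e_1, &\hat E_1&=\sqrt T\hat e_1-\sqrt m\,\hat B_2,\\
\hat B_3&=\sqrt T\hat A_{out}+\sqrt m\,\hat e_2, &\hat E_2&=\sqrt T\hat e_2-\sqrt m\,\hat A_{out}.
\end{aligned}\tag{1}
$$

Each mode of $e_i$ belongs to an EPR pair of variance $\omega$ with partner in $e_i'$. Eve holds $E=E_1E_2e_1'e_2'$. With reconciliation efficiency $\beta\le1$, the asymptotic key rate per round trip is [15]

$$K=\frac1n\big[\beta I(a:b|z)-S(b:E|z)\big],\tag{2}$$

where $S(b:E|z)$ is the conditional Holevo information.

Announcements can be removed from an upper bound. Let $z_B$ be Bob's part of $z$, and let $La+L'z_B$ be the best linear estimate of $b$. For $\tilde b=b-L'z_B$ we have $H(b|z,a)=H(\tilde b|a)$ and $H(b|z,E)\le H(\tilde b|E)$. Hence $nK\le H(\tilde b|E)-H(\tilde b|a)$. From now on we write $b$ for $\tilde b$.

For a vector $\hat y$ of real combinations of quadratures, define

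$$\Gamma_t(\hat y)=\tfrac{1+t}{2}\langle\hat y\hat y^T\rangle+\tfrac{1-t}{2}\langle\hat y\hat y^T\rangle^T,\qquad |t|\le1 .$$

This matrix is positive semidefinite and additive over independent terms. It equals the covariance matrix plus $t$ times a commutator matrix. For thermal modes $\Gamma_t=\omega+tJ$, where $J=i\Omega$ and $\Omega$ is the symplectic form.

The entropy of an $r$-mode Gaussian state has the known representation [16]

$$r\log\frac e2+\frac12\int_0^1\log\det\Gamma_t\,dt.$$

It follows from Williamson's theorem and

$$\tfrac12\int_{-1}^1\log(x-t)\,dt=h(x)-\log(e/2).\tag{3}$$

Let $V$ be the covariance of $b-La$, and let $W(t)$ be the Schur complement of $\Gamma_t(E)$ in $\Gamma_t(b,E)$. Since $b$ is classical,

$$\det\Gamma_t(E)\,\det W(t)=\det\Gamma_0(b)\,\det\Gamma_t(E|b).$$

Therefore

$$nK\le\frac12\int_0^1\log\frac{\det W(t)}{\det V}\,dt,\tag{4}$$

with equality for $\beta=1$ and no announcements.

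For a real matrix $C$ and a function $f$, we abbreviate $[C]_f=Cf(tJ)C^T$. For example, $[C]_{\omega+t}=C(\omega+tJ)C^T$. If $f\ge g$ pointwise, then $[C]_f\succeq[C]_g$. Finally, set

$$u(t)=\frac{1-t^2}{\omega-t}\le1+t .$$

**Lemma 1.** *There are real $d\times2n$ matrices $C_1,C_2$ and vectors $\hat y_A,\hat y_B$, which depend only on the initial modes of Alice and of Bob respectively, such that*

$$V=\Gamma_t(\hat y_A)+\Gamma_t(\hat y_B)+m[C_1]_{\omega+t}+m[C_2]_{\omega+t},\tag{5}$$

$$W(t)\preceq\Gamma_t(\hat y_B)+\tfrac1m[C_1]_u+\tfrac{T^2}{m}[C_2]_u,\tag{6}$$

$$\Gamma_t(\hat y_B)=\Gamma_0(\hat y_B)-[C_1]_t+T[C_2]_t.\tag{7}$$

*Proof.* Once measurements are deferred, each station is a linear canonical map. Omitting the terms in the initial modes, write

$$\hat A_{out}=X\hat A_{in}+\dots,\quad a=A\hat A_{in}+\dots,\quad \hat B_2=G\hat B_3+\dots,\quad b=C_0\hat B_3+\dots$$

Time ordering makes $XG$ nilpotent. The equations

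$$C_2=LA-\sqrt TC_1X,\qquad C_1=C_0-\sqrt TC_2G\tag{8}$$

therefore have a unique solution. By (8), the incoming modes cancel in

$$\hat y_A=\sqrt TC_1\hat A_{out}+C_2\hat A_{in}-La,\qquad \hat y_B=b-C_1\hat B_3-\sqrt TC_2\hat B_2 .$$

Equation (1) then gives

$$b-La=\hat y_A+\hat y_B+\sqrt m\,(C_1\hat e_2-C_2\hat e_1),\tag{9}$$

$$b+\sqrt{T/m}\,(C_1\hat E_2+C_2\hat E_1)=\hat y_B+(C_1\hat e_2+TC_2\hat e_1)/\sqrt m.\tag{10}$$

The components on the left of (9) commute, and the four terms on the right are independent. This proves (5).

A Schur complement is the minimum over linear estimators with complex coefficients. We may therefore bound $W(t)$ by starting from (10) and conditioning on $e_1',e_2'$ alone. For each $e_i$ this leaves

$$\omega+tJ-(\omega^2-1)(\omega-tJ)^{-1}=u(tJ),$$

which proves (6).

Lastly, consider Bob's station in isolation. It satisfies $b-\sqrt TC_2\hat B_2=C_1\hat B_3+\hat y_B$, where $b$ commutes with itself and with $\hat B_2$. Comparing commutators gives (7). ∎

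By (5), a null vector of $V$ corresponds to a combination of $b$ that vanishes identically. We drop such combinations and take $V$ to be invertible.

## 3. Optimal two-way CV-QKD protocols with optical amplifiers

As in [7], the detector has efficiency $\eta$ and electronic noise $\upsilon_{el}$, and the amplifier has gain $g$. Define

$$\theta(t)=\frac{1-t^2}{m^2(\omega^2-t^2)},\qquad \mu=\frac{T}{(1-T)^2}.$$

### 3.1. Homodyne detection with a PSA

We first place no restriction on either Gaussian station.

**Theorem 1.** *If $T\le1/3$, the supremum of $K$ over all protocols of Section 2 and all $n$ is*

$$K^*_{\rm hom}=\max_{0\le q\le1}\ \frac12\int_0^1\log\big[1+q(\theta(t)-1)\big]\,dt.\tag{11}$$

The proof rests on a determinant inequality, which is derived in Appendix A.1.

**Lemma 2.** *Let $M$ be a real symmetric $d\times d$ matrix and $C$ a real $d\times2n$ matrix, with $M-[C]_t\succeq0$ for $|t|\le1$. Then there are $q_1,\dots,q_n\in[0,1]$, independent of $t$, such that for $0\le t<1$*

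$$\det\big(M-[C]_t+\tfrac1m[C]_u\big)\le\det(M+m\omega CC^T)\prod_{j=1}^n\big[1+q_j(\theta(t)-1)\big].$$

The product has only $n$ factors, although $n$ modes carry $2n$ quadratures.

*Proof of Theorem 1.* We absorb the forward path into Bob's trusted noise. Put $x=(1+T)/m$ and $M=\Gamma_0(\hat y_B)+TxC_2C_2^T$. By (7),

$$M-[C_1]_t=\Gamma_t(\hat y_B)+T[C_2]_{x-t}\succeq0 .$$

Since $Tu/m\le T(1+t)/m\le x-t$, equation (6) gives

$$W(t)\preceq M-[C_1]_t+\tfrac1m[C_1]_u.$$

The condition $T\le1/3$ is equivalent to $Tx\le m$. Equation (5) at $t=0$ therefore gives $V\succeq M+m\omega C_1C_1^T$. Lemma 2 and (4) now yield $K\le K^*_{\rm hom}$.

The bound is attained by a known protocol [8,9]. Take $T_A=0$ and $\beta=1$, let Alice homodyne her retained mode, and let $V_A\to\infty$. Suppose Bob's homodyne detection has trusted noise $\xi$, referred to its input. The rate is then [9]

$$\tfrac12\log\frac{\omega+m\xi}{m(m\omega+\xi)}+h\!\left(\sqrt{\frac{\omega(1+m\omega\xi)}{\omega+m\xi}}\right)-h(\omega).$$

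By (3), this is the integral in (11) with $q=m\omega/(m\omega+\xi)$. A PSA before the imperfect detector gives $\xi=(1-\eta+\upsilon_{el})/(\eta g)$, and Bob can add classical noise. Every $\xi>0$ is therefore available. ∎

Thus, beyond 24 km of 0.2 dB/km fibre, no Gaussian use of the forward path improves on a squeezed-state source at Alice.

### 3.2. Heterodyne detection with a PIA

We now turn to encoders without squeezed states, which is the usual two-way setting. We begin with the receiver.

Let $Z=\mathrm{diag}(1,-1)$. A PIA with idler input $\hat I$ outputs $\sqrt g\hat B_3+\sqrt{g-1}\,Z\hat I$. We model its inherent noise $N\ge1$ as additional output noise of variance $(g-1)(N-1)$, present whatever enters the idler port. For a vacuum idler this is the model of [7].

The noise of the heterodyne detector, and that of the amplifier and detector together, each referred to its input, are [6]

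$$\chi=\frac{2-\eta+2\upsilon_{el}}{\eta},\qquad \chi_g=N+\frac{\chi-N}{g}.$$

In [7], Bob heterodynes $B_1$ separately and subtracts the result. After rescaling, his raw key is

$$b=\hat B_3-\kappa Z\hat B_1+\hat\zeta,\tag{12}$$

where $0<\kappa<1$ and $\hat\zeta$ is independent Gaussian noise of variance $\sigma=\chi_g+\kappa^2$ per quadrature.

We let the amplifier perform the subtraction instead. For $g\ge1/(1-\kappa^2)$, Bob feeds the idler port with

$$\hat I=-\sqrt s\,\hat B_1+\sqrt{1-s}\,\hat I_0,\qquad s=\frac{g\kappa^2}{g-1},$$

where $I_0$ is in the vacuum. We call this the *seeded receiver*. At $s=1$ it is the two-mode squeezer of [12]. The parameter $s$ allows the gain to be raised independently of $\kappa$.

**Proposition 1.** *The seeded receiver performs the measurement (12) with $\sigma=\chi_g-\kappa^2$. Against any attack, it can therefore reproduce the raw key of the PIA receiver of [7] at the same gain. At a suitable gain, it is less noisy than the unamplified receiver whenever $N<\chi+2$. The corresponding condition for the receiver of [7] is $N<\chi$.*

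*Proof.* Dividing the outcome by the total amplitude gain gives (12), with

$$\sigma=\frac{(g-1)(1-s)+(g-1)(N-1)+\chi}{g}=\chi_g-\kappa^2 .$$

The measurement on $B_1B_3$ is determined by $\kappa$ and $\sigma$. Adding classical noise of variance $2\kappa^2$ thus gives exactly the earlier measurement.

Without an amplifier $\sigma=\chi+\kappa^2$. The receiver of [7] is below this value exactly when $N<\chi$. The seeded receiver is below it exactly when $N<\chi+2\kappa^2g/(g-1)$. This limit equals $\chi+2$ at $g=1/(1-\kappa^2)$. ∎

For $\eta=0.552$ and $\upsilon_{el}=0.015$ we have $\chi=2.678$. This explains the value found numerically in [7], and seeding raises it to $4.678$. Moreover, for $N<1+2\kappa^2$ and large gain, $\sigma$ falls below the perfect-detector value $1+\kappa^2$.

To show that this receiver is optimal, we must specify Alice's encoder. We call her station *phase-insensitive* if its initial modes are vacua and split into two groups $\hat\alpha_\pm$ with the following property. After the sign of $p$ is reversed in $\hat\alpha_-$, all matrices in

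$$\hat A_{out}=X\hat A_{in}+S_+\hat\alpha_++S_-\hat\alpha_-,\qquad a=A\hat A_{in}+R_+\hat\alpha_++R_-\hat\alpha_-\tag{13}$$

commute with $J$, taken in the appropriate dimension. This covers Gaussian-modulated coherent and thermal states, beam splitters, PIAs and heterodyne detection, within or across rounds. Define

$$w(t)=(1+\mu)u(t)-(\omega+t),$$

$$K_{\rm het}(\nu)=\frac12\int_{-1}^1\log\Big[1+\frac{w(t)}{\nu+\omega}\Big]dt,\qquad K^*_{\rm het}=\sup_{\nu\ge1}K_{\rm het}(\nu).\tag{14}$$

Factorizing the integrand and using (3) gives the closed form

$$K_{\rm het}(\nu)=\log\frac{2\mu}{e(\nu+\omega)}+h(\lambda_+)+h(\lambda_-)-h(\omega),$$

$$\lambda_\pm=\frac{\sqrt{(\nu+\omega)^2+4\mu(\nu\omega+1+\mu)}\pm(\nu+\omega)}{2\mu}.$$

**Theorem 2.** *Let Alice's station be phase-insensitive and Bob's station Gaussian. Assume at least one of the following:*

*(i) Alice's data $a$ do not depend on the light she receives ($A=0$), as in [3,4,7,10].*

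*(ii) $T\le m\omega$, which holds for every $T\le1/2$.*

*(iii) Bob's station and the announcements are also phase-insensitive, and $b$ is one complex number per round, as in [12].*

*Then $K\le K^*_{\rm het}$ for all $n$, all energies and all $\beta$.*

*Conversely, for $\beta=1$ the measurement (12) with $\kappa=\sqrt{T_A}\,T$ and $\sigma=(1-\kappa^2)\nu$ reaches $K_{\rm het}(\nu)$ against all collective attacks, in the limit $V_A,V_B\to\infty$ followed by $T_A\to1$.*

*Proof.* From (13), $\hat y_A=F_+\hat\alpha_++F_-\hat\alpha_-$ with $F_\pm=\sqrt TC_1S_\pm-LR_\pm$. Hence

$$\Gamma_t(\hat y_A)=[F_+]_{1+t}+[F_-]_{1-t}.$$

Let $\mathcal S$ be the block matrix of (13). The commutation relations read

$$\mathcal S\,\mathrm{diag}(J,J,-J)\,\mathcal S^T=\mathrm{diag}(J,0).$$

Since $\mathcal S$ commutes with $J$, the same identity holds with $J$ replaced by the identity matrix, and so with $J$ replaced by any $f(tJ)$. Multiply it by $(\sqrt TC_1,-L)$ on the left and by the transpose on the right. Using (8), we obtain

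$$[C_2]_f+[F_+]_f-[F_-]_f=T[C_1]_f.\tag{15}$$

Now subtract (5) from (6). Use $[F_+]_{1+t}\succeq[F_+]_u$, and eliminate $[F_+]_u$ by (15). The coefficients of $[C_1]_u$ and $[C_2]_u$ then coincide, because

$$\frac1m-T=\frac{T^2}{m}+1=m(1+\mu).$$

With $C=(C_1,C_2)$, this gives

$$W(t)-V\preceq m[C]_w-[F_-]_{1-t+u}.\tag{16}$$

The matrix $C$ refers to $2n$ modes. Appendix A.2 shows that, under any of (i)–(iii), half of them can be discarded. More precisely, there is a complex $d\times n$ matrix $\tilde c$, independent of $t$, such that

$$W(t)\preceq V+\delta(t)\,QD_tQ^\dagger,\qquad QD_tQ^\dagger\preceq V.\tag{17}$$

Here $Q=\sqrt m\,(\tilde c,\tilde c^{\,*})$, the star denotes entrywise conjugation, and $D_t=\mathrm{diag}\big((\omega+t)I_n,(\omega-t)I_n\big)$. The function $\delta(t)=w(t)/(\omega+t)$ is even and at least $-1$.

Put $p=(m/n)\,\mathrm{tr}(\tilde c^\dagger V^{-1}\tilde c)$. The second part of (17) at $t=1$ gives $p\le1/(\omega+1)$. It also shows that

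$$I+\delta D_t^{1/2}Q^\dagger V^{-1}QD_t^{1/2}\succeq0 .$$

By the first part of (17), the determinant of this matrix bounds $\det W/\det V$. Its first $n$ diagonal entries have mean $1+pw(t)$, and its last $n$ have mean $1+pw(-t)$. Hadamard's inequality and the inequality of arithmetic and geometric means give

$$\frac{\det W(t)}{\det V}\le[1+pw(t)]^n\,[1+pw(-t)]^n .$$

By (4), $K\le K_{\rm het}(\nu)$ with $\nu=1/p-\omega\ge1$, where $K_{\rm het}(\infty)=0$. Attainability is proved in Appendix A.3. ∎

### 3.3. Comparison and discussion

All numbers below are evaluations of the closed forms.

*Optimal gain.* The integral (14) is strictly concave in $p=1/(\nu+\omega)$ and vanishes at $p=0$. Hence $K^*_{\rm het}>0$ exactly when $\int_{-1}^1w\,dt>0$, that is, when

$$\Big(\omega-\frac1\omega\Big)\operatorname{artanh}\frac1\omega<\frac{T}{1-T+T^2}.\tag{18}$$

The maximizer $\nu^*$ is then unique. For $\omega>1$, the derivative in $p$ tends to $-\infty$ as $\nu\to1$, because $1+w(t)/(1+\omega)$ has a simple zero at $t=1$. So $\nu^*>1$ on every noisy channel.

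By Proposition 1, an imperfect detector reaches $K^*_{\rm het}$ whenever

$$\chi_g\le T^2+(1-T^2)\nu^*\quad\text{for some }g\ge\frac1{1-T^2}.$$

Bob adds any missing noise classically. For any $\eta$ and $\upsilon_{el}$, a finite gain suffices if $N<T^2+(1-T^2)\nu^*$.

*Homodyne receivers.* Let Alice be phase-insensitive and let $n=d=1$, as in the PSA scheme of [7] and the scheme of [10]. Equations (5) and (16) give

$$K\le\frac12\int_0^1\log(1+q\delta)\,dt,\qquad q=m\omega CC^T/V\le1.\tag{19}$$

For $p=q/(2\omega)\le1/(\omega+1)$,

$$[1+pw(t)][1+pw(-t)]=1+q\delta+p^2\delta^2(\omega^2-t^2).$$

Whenever $K^*_{\rm het}>0$, it is therefore strictly larger than the best rate of these homodyne schemes, whatever their gain or added noise.

*Rate compared with the perfect detector.* Take the scheme of [7] with a perfect detector and any $T_A$, $V_A$, $V_B$. For heterodyne detection,

$$V=1+T_AT^2+T(1-T_A)+m\omega(1+T_AT)$$

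per quadrature, and $p=m(1+T_AT)/V$. For homodyne detection the leading 1 in $V$ is absent. The proof of Theorem 2 and equation (19) then apply with

$$\frac{1+T^2}{1-T^2}\le\nu\le\frac{1+T}{1-T},\qquad 1-q\le\frac{T}{m\omega},\tag{20}$$

respectively.

On a pure-loss channel, $K^*_{\rm het}=(1+1/\mu)\log(1+\mu)-\log e$. At $T=1/2$ this is 0.935 bits. The perfect heterodyne scheme gives at most 0.761 bits, and the homodyne schemes at most 0.792 bits. As $T\to1$, the ratio of the optimum to either bound tends to 2.

*Range compared with the perfect detector.* Let $T=c\,(2/\varepsilon)e^{-1/\varepsilon}$ with fixed $1<c<e$. For all sufficiently small $\varepsilon$, the optimum is positive, while no perfect-detector scheme of [7] yields a key on the channel (1). This is shown in Appendix A.4. The window tends to 4.3 dB, or about 21.7 km. It comes from trusted noise, as in [10], and Theorem 2 shows that no receiver it covers can go beyond (18).

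*Scope.* The upper bounds concern the rate (2). They do not cover non-Gaussian operations, post-selection, interactive distillation or collective quantum decoding, and non-Gaussian protocols can tolerate more noise [17].

The theorems assume uncorrelated noise on the two paths. The correlated attack simulated in [7] produces different statistics, and only Proposition 1 applies to it.

Attaining the optimum requires ideal reconciliation and large modulation. The seeded receiver also needs a real EPR source and storage of $B_1$ for one round trip. We have not settled the optimum for unrestricted encoders at $T>1/3$, or for phase-insensitive encoders outside (i)–(iii).

## 4. Conclusion

We have determined the best reverse-reconciliation key rate that Gaussian receivers can provide in two-way CV-QKD over thermal-loss channels. For the standard phase-insensitive encoders it is $K^*_{\rm het}$ at every distance. One seeded PIA with an imperfect heterodyne detector reaches this rate, provided the amplifier noise is low enough. It exceeds the perfect-detector benchmark in rate and in range. For arbitrary Gaussian encoders and $T\le1/3$, the optimum is $K^*_{\rm hom}$, reached by squeezed states with a PSA and homodyne detection. In both cases, joint Gaussian processing of many rounds brings no further gain. Seeding also raises the tolerable amplifier noise from $\chi$ to $\chi+2$, independently of the attack.

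## Appendix. Detailed calculation of the bounds and limits

Throughout, $P_\pm=(I\pm J)/2$. These are complex-conjugate orthogonal projectors.

### A.1. Proof of Lemma 2

Put $v=m\omega$. Then $-tJ+u(tJ)/m=\theta v+t(\theta m-1)J$.

Because $[0,1]^n$ is compact, the claim is preserved under limits. We may thus assume $M\succ\pm CJC^T$. With $P=C^TM^{-1}C$, this means $\pm P^{1/2}JP^{1/2}\prec I$. Also, for any matrix $\Xi$,

$$\det(M+C\Xi C^T)=\det M\,\det(I+\Xi P).$$

A further small perturbation makes $P$ invertible and keeps the strict inequalities. Replacing $M$ by $P^{-1}$, we reduce to $d=2n$, $C=I$ and $M\succ\pm J$.

Define the polynomial $\Phi(x,y)=\det(M+x+\sqrt y\,J)$. For $x\ge0$,

$$\Phi(x,y)=\det(M+x)\prod_{j=1}^n(1-y/s_j^2),$$

where $s_j$ are the symplectic eigenvalues of $M+x$. Thus $\Phi$ decreases in $y$ on $(-\infty,\min_j s_j^2]$.

The determinant to be bounded is $\Phi(\theta v,y)$ with $y=t^2(\theta m-1)^2$. We have $y<\min_js_j^2$, because $(M-tJ)+\theta m(\omega+tJ)\succ0$. Put

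$$y_*(\theta)=(1-\theta)(1-\theta v^2).$$

The definition of $\theta(t)$ gives $1-\theta v^2=t^2(1-\theta m^2)$, so $y-y_*=t^2\theta T^2\ge0$. Hence

$$\Phi(\theta v,y)\le\Psi(\theta):=\Phi\big(\theta v,y_*(\theta)\big).$$

Now regard $\theta$ as a free variable. The polynomial $\det(M+\alpha P_++\alpha'P_-)$ has degree at most $n$ in each of $\alpha$ and $\alpha'$, and transposition shows that it is symmetric. It therefore has total degree at most $n$ in $\alpha+\alpha'$ and $\alpha\alpha'$. In $\Psi$ these equal $2\theta v$ and $\theta(1+v^2)-1$, both affine in $\theta$. So $\deg\Psi\le n$.

For $\theta\le0$ we have $y_*\ge1$, and $M+\theta v+\sqrt{y_*}\,J$ is Hermitian and analytic in $\theta$. It is positive definite at $\theta=0$. For sufficiently negative $\theta$, it is negative definite on the $n$-dimensional range of $P_-$. At least $n$ eigenvalues thus pass through zero, and a kernel of dimension $k$ forces a zero of $\Psi$ of order at least $k$.

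It follows that $\Psi$ has exactly $n$ roots $\theta_j$, all negative. Since $\Psi(1)=\det(M+v)$,

$$\Psi(\theta)=\det(M+v)\prod_{j=1}^n[1+q_j(\theta-1)],\qquad q_j=\frac1{1-\theta_j}\in(0,1).\qquad∎$$

### A.2. Proof of (17)

Choose isometries $O$ with $OO^\dagger=P_+$. Put $c_i=C_iO$, $c=(c_1,c_2)$ and $\varphi=F_-O$. Then

$$[C]_f=f(t)\,cc^\dagger+f(-t)\,(cc^\dagger)^*.$$

We use the same formula to define $[c]_f$ for any complex matrix $c$.

We shall choose a $2n\times2n$ unitary $(Y,Y_\perp)$, each part having $n$ columns, and set $\tilde c=cY$ and $c_\perp=cY_\perp$. Then $[c]_f=[\tilde c]_f+[c_\perp]_f$.

For any such choice, (5) gives $V\succeq m[\tilde c]_{\omega+t}=QD_tQ^\dagger$, which is the second part of (17). Also $m[\tilde c]_w=\delta\,QD_tQ^\dagger$. By (16), it remains to arrange

$$m[c_\perp]_w\preceq[F_-]_{1-t+u}.\tag{21}$$

In case (i), $C_2=-\sqrt TC_1X$ and $X$ commutes with $J$, so $\operatorname{rank}c\le n$. In case (iii), $d=2n$ and all matrices in (8) commute with $J$. Then $c=P_+c$, and again $\operatorname{rank}c\le n$. In both cases we can choose $c_\perp=0$.

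In case (ii), equation (15) with $f(tJ)=P_+$ gives

$$c_2c_2^\dagger\preceq Tc_1c_1^\dagger+\varphi\varphi^\dagger.$$

Douglas' lemma [18] states that $BB^\dagger\preceq B'B'^\dagger$ implies $B=B'U$ for a contraction $U$. Hence $c_2=\sqrt Tc_1U_1+\varphi U_2$ with $\|U_2\|\le1$. Take

$$Y_\perp=\begin{pmatrix}-\sqrt TU_1\\ I\end{pmatrix}(I+TU_1^\dagger U_1)^{-1/2}.$$

Then $c_\perp=\varphi U_2(I+TU_1^\dagger U_1)^{-1/2}$, so $c_\perp c_\perp^\dagger\preceq\varphi\varphi^\dagger$. Since $u/(\omega+t)\le1/\omega^2$ and $T\le m\omega$,

$$mw-u=\frac{T^2u}{m}-m(\omega+t)\le0 .$$

Therefore $m[c_\perp]_w\preceq[c_\perp]_u\preceq[F_-]_{1-t+u}$, which is (21). ∎

### A.3. Attainability in Theorem 2

Use the source and encoder of [7], with $T_A<1$. On a vanishing fraction of randomly chosen rounds, the parties estimate the covariance matrix of their four modes, as in [4]. For a given covariance matrix and a Gaussian measurement at Bob, Eve's Holevo information is largest for the Gaussian state [19]. The system $E$ in (1) purifies that state. Equation (4), with equality, thus gives a rate that is secure against all collective attacks consistent with the estimate.

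In Lemma 1 we now have

$$C_1=I,\qquad C_2=-\sqrt{T_AT}\,I,\qquad \hat y_B=\kappa(\hat B_2-Z\hat B_1)+\hat\zeta,$$

and $\hat y_A$ has variance $T(1-T_A)$.

Let $V_A,V_B\to\infty$. Then $\Gamma_t(\hat B_2-Z\hat B_1)\to0$, so $\Gamma_t(\hat y_B)\to(1-\kappa^2)(\nu-tJ)$.

By (10), $W(t)$ can be computed with $b$ replaced by the right-hand side of (10). In the joint matrix $\Gamma_t$ of this vector and $E$, the smallest eigenvalue of the $E_1E_2$ block diverges, and all other entries stay bounded. Conditioning on $E_1E_2$ therefore has no effect in the limit, and (6) becomes an equality:

$$W(t)\to(1-\kappa^2)(\nu-tJ)+\frac{1+T_AT^3}{m}\,u(tJ),$$

$$V\to(1-\kappa^2)\nu+T(1-T_A)+m\omega(1+T_AT).$$

The matrix $W(t)$ is uniformly bounded above, and $W(t)\succeq\Gamma_t(\hat\zeta)\succeq(1-\kappa^2)(1-t)$. Dominated convergence thus applies in (4).

Finally let $T_A\to1$. The two limits become $(1-T^2)[\nu+\omega+w(tJ)]$ and $(1-T^2)(\nu+\omega)$. The rate tends to $K_{\rm het}(\nu)$. ∎

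### A.4. Comparison of ranges

With $p=1/(\nu+\omega)$, direct expansion gives

$$1+pw=\frac{(1-t)[1+\mu p(1+t)]+p(\nu-1)(\omega-1)}{\omega-t},$$

$$1+q\delta=\frac{(1+q\mu)(1-t^2)+(1-q)(\omega^2-1)}{\omega^2-t^2}.$$

Using (3), Jensen's inequality and $p\le1/2$, the heterodyne and homodyne rates are at most

$$\log(1+\mu/2)+h\big(1+p(\nu-1)(\omega-1)\big)-h(\omega)$$

and

$$\tfrac12\log(1+\mu)+h\Big(\sqrt{1+(1-q)(\omega^2-1)}\Big)-h(\omega),$$

respectively. For a perfect detector, (20) shows that $\nu-1$ and $1-q$ are $O(T)$. Both bounds then become

$$K\ln2\le\frac T2\Big[1-\varepsilon\ln\frac{2e}{T\varepsilon}\Big]+O\Big(T^2\ln\frac1T\Big).$$

At $T=c(2/\varepsilon)e^{-1/\varepsilon}$ the bracket equals $\varepsilon(\ln c-1)$, and $T\ln(1/T)=o(\varepsilon)$. So $K<0$ for $c<e$ and small $\varepsilon$.

At the same $T$, the left side of (18) is $T[1-\varepsilon\ln c+O(T)]$, and the right side is $T[1+O(T)]$. So $K^*_{\rm het}>0$ for $c>1$ and small $\varepsilon$. ∎
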